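\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\def\Erw{\mathbb{E}}\def\Prob{\mathbb{P}}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\1{\mathbf{1}}\def\eps{\varepsilon}
\def\eqdist{\stackrel{d}{=}}

\title{Leader election using random walks: stable sequences\\ and the boundary of the Galton--Watson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the survivors of each round of a leader election be selected by an increasing random walk, and let every player carry a mark from an arbitrary Borel space. We ask for all laws of the marks that one round reproduces up to rescaling. For aperiodic steps with finite mean, the marks are conditionally independent given a self-similar random kernel evaluated along a limiting random walk. For infinite mean a different structure appears: solutions come from self-similar filtrations, by repeated conditional resampling. If the associated Galton--Watson process is regular, this description is complete exactly when its tail $\sigma$-field is generated by its growth rate. We prove the latter for large classes of laws, including all aperiodic laws with regularly varying tail of index in $(-1,0)$. This gives an infinite-mean counterpart of a theorem of Lootgieter from 1977. We also show that Lootgieter's theorem does not extend to all laws: under Davies' condition the population can retain an arithmetic phase that its growth rate does not determine, and Davies' limit can have atoms.
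\end{abstract}

\section{Introduction}

In the classical leader-election procedure \cite{Pro}, the players $1,2,\ldots$ toss coins and the losers drop out, so the survivors of a round form a random walk with geometric steps. Alsmeyer, Kabluchko and Marynych \cite{AKM} allowed any step law $(p_n)_{n\ge1}$ on $\N$ with $p_1<1$, and asked which configurations are stable under one round. They studied this question for nondecreasing sequences of nonnegative numbers, under either an $L\log L$ condition or a tail condition of Davies.

Here we drop monotonicity and let the sequence take values in any Borel space. The question then belongs to the circle of de Finetti's theorem. Ryll-Nardzewski \cite{RN} showed that a sequence whose law is invariant under \emph{all} deterministic subsequences is conditionally iid. Starr, Vermesi and Wei \cite{SVW} described the sequences invariant under \emph{all} Bernoulli thinnings, in analogy with the characterizations of Cox processes by Mecke \cite{Mec} and Kallenberg \cite{Kal}. We assume invariance under a \emph{single} random walk.

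To fix notation, let $R,R^{(1)},R^{(2)},\ldots$ be independent random walks starting at $0$, with steps distributed as $\xi$, where $\Prob\{\xi=n\}=p_n$. Let $E$ be a standard Borel space and $\Theta:E\to E$ a measurable map, which plays the role of rescaling. We study the stochastic fixed-point equation (SFPE)
\begin{equation}\label{sfpe}
(X_1,X_2,\ldots)\ \eqdist\ (\Theta X_{R(1)},\Theta X_{R(2)},\ldots)
\end{equation}
for $E$-valued sequences $X$ independent of $R$. In \cite{AKM}, $E=[0,\infty)$ and $\Theta x=ax$.

Put $Z_0(j):=j$, $Z_n(j):=R^{(n)}\circ\cdots\circ R^{(1)}(j)$ and $Z_n:=Z_n(1)$. As observed in \cite{AKM}, the \emph{families} $(Z_n(j)-Z_n(j-1))_{n\ge0}$, $j\in\N$, are independent Galton--Watson processes (GWP) with offspring variable $\xi$. Iteration of \eqref{sfpe} gives $X\eqdist(\Theta^nX_{Z_n(j)})_{j\ge1}$. A monotone solution is sensitive only to the growth of the families, whereas a general solution can record any of their tail events. So one needs to know the tail $\sigma$-field of the GWP or, equivalently, its bounded space-time harmonic functions. For finite mean these are known from Lootgieter \cite{Loo}, see also Cohn \cite{Coh}: apart from periodicities, the tail $\sigma$-field is generated by the limit of the normalized population size. For infinite mean, the growth of $Z_n$ was described in \cite{Dav,Gre,SB}, but to our knowledge the tail $\sigma$-field has not been determined.

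Our main results concern infinite mean. Theorem \ref{boundary} identifies the tail $\sigma$-field, Theorem \ref{hier} classifies the solutions of \eqref{sfpe}, and Theorem \ref{counter} shows that some regularity is indispensable. The simpler finite-mean case is Theorem \ref{finite}. We do not classify the solutions for irregular infinite-mean processes.

Section \ref{results} contains the statements. Sections \ref{pfin} and \ref{pinf} give the proofs for finite and infinite mean, and two technical lemmas are deferred to an appendix.

\section{Results}\label{results}

Write $\mu:=\Erw\xi$ and $\bar p(x):=\Prob\{\xi>x\}$. We call $\xi$ \emph{aperiodic} if $\gcd\{j-k:p_jp_k>0\}=1$. The image of a measure $\nu$ on $E$ or $E^k$ under $\Theta$, acting coordinatewise, is denoted by $\Theta\nu$.

\subsection{The case when $\Erw\xi<\infty$}

By the Seneta--Heyde theorem, there are constants with $c_{n+1}/c_n\to\mu$ such that $Z_n/c_n\to Z_\infty\in(0,\infty)$ a.s. Let $Z_\infty^{(j)}$ be this limit for the $j$-th family, and put $\Sigma_j:=Z^{(1)}_\infty+\ldots+Z^{(j)}_\infty$. A \emph{random kernel} is a jointly measurable process $(\kappa_t)_{t>0}$ of probability measures on $E$. By its law we mean the law of the random measure $dt\,\kappa_t(dx)$.

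\begin{Theorem}\label{finite}
Let $\xi$ be aperiodic with $\mu<\infty$. Let $\kappa$ be a random kernel, independent of $(\Sigma_j)$, such that
\begin{equation}\label{sskappa}
(\Theta\kappa_{\mu t})_{t>0}\ \eqdist\ (\kappa_t)_{t>0}.
\end{equation}
Given $\kappa$ and $(\Sigma_j)$, draw $X_1,X_2,\ldots$ independently from $\kappa_{\Sigma_1},\kappa_{\Sigma_2},\ldots$ Then $X$ solves \eqref{sfpe}. The law of every solution arises in this way from exactly one law of $\kappa$.
\end{Theorem}

Aperiodicity cannot be omitted: if $\xi$ is always odd, then $X_j=(-1)^j$ solves \eqref{sfpe} with $\Theta=\mathrm{id}$. For geometric steps and $\Theta=\mathrm{id}$, Theorem \ref{finite} is the version of the main theorem of \cite{SVW} for a single retention probability.

\subsection{The case when $\Erw\xi=\infty$}

We first recall the description of growth due to Schuh and Barbour \cite{SB}. Let $f(s):=\Erw s^\xi$, let $f_n$ be its $n$-th iterate, and put $h_n(s):=-\log f_n^{-1}(s)$ for $0<s<1$. Since $\exp(-h_n(s)Z_n)$ is a martingale with mean $s$, the product $h_n(s)Z_n$ converges a.s.\ in $[0,\infty]$. The GWP is called \emph{regular} if, for every $s$, the limit is a.s.\ $0$ or $\infty$. It is then $0$ with probability $s$, and monotonicity in $s$ shows that the \emph{level}
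$$U\ :=\ \lim_{n\to\infty}f_n(e^{-1/Z_n})$$
exists a.s., is uniform on $(0,1)$, and satisfies
\begin{equation}\label{level}
h_n(s)Z_n\to0\ \text{ if }U<s,\qquad h_n(s)Z_n\to\infty\ \text{ if }U>s.
\end{equation}
Let $U_j$ be the level of the $j$-th family. By \eqref{level}, the level of $Z(j):=(Z_n(j))_{n\ge0}$ is $M_j:=U_1\vee\ldots\vee U_j$.

A \emph{tail set} is a Borel subset of $\N^{\N_0}$ that is unaffected by changing finitely many coordinates. The following property says that the level generates the tail $\sigma$-field.
\begin{itemize}
\item[(T)] For every tail set $A$ there is a Borel function $\eta$ such that $\1_A(Z(j))=\eta(M_j)$ a.s.\ for all $j\in\N$.
\end{itemize}
Under (T), the bounded solutions of $H_n(j)=\Erw H_{n+1}(R(j))$, $n\ge0$, $j\ge1$, are exactly
$$H_n(j)\ =\ \int_0^1\eta(f_n(u))\,ju^{j-1}\,du,\qquad\eta\in L^\infty(0,1),$$
as one sees by applying (T) to $\limsup_kH_k(z_k)$ and its time shifts.

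Davies' condition requires that, for some $\alpha\in(0,1)$ and all large $x$,
\begin{equation}\label{davies}
x^{-\alpha-\gamma(x)}\ \le\ \Prob\{\xi\ge x\}\ \le\ x^{-\alpha+\gamma(x)},
\end{equation}
where $\gamma\ge0$ is nonincreasing, $x^{\gamma(x)}$ is nondecreasing and $\int^\infty\gamma(\exp(e^x))\,dx<\infty$. It implies that $Z^*_\infty:=\lim_n\alpha^n\log Z_n$ exists a.s.\ in $(0,\infty)$, see \cite{Dav}. We write $Z_\infty^{(*,j)}$ for this limit in the $j$-th family.

\begin{Theorem}\label{boundary}
Let $\xi$ be aperiodic with $\mu=\infty$. The GWP is regular and satisfies {\rm(T)} in each of the following cases.
\begin{itemize}
\item[\rm(a)] There are $0<\beta\le\beta'<1$ and $C$ such that $C^{-1}r^{-\beta'}\le\bar p(rx)/\bar p(x)\le Cr^{-\beta}$ for all $r,x\ge1$.
\item[\rm(b)] Condition \eqref{davies} holds and the law of $Z^*_\infty$ has no atoms.
\item[\rm(c)] The sequence $(p_n)$ is eventually nonincreasing and the GWP is regular.
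\end{itemize}
In {\rm(c)}, regularity is automatic if $\bar p$ is slowly varying or $\bar p(x)\asymp1/x$.
\end{Theorem}

Case (a) covers all regularly varying tails with index in $(-1,0)$ and all tails $\bar p(x)\asymp x^{-\alpha}$, $0<\alpha<1$. It imposes no smoothness on $(p_n)$.

One might expect that Theorem \ref{finite} carries over with maxima in place of sums. It does not: the random kernel has to be replaced by a filtration.

\begin{Def}
A \emph{hierarchy} consists of a standard Borel probability space $(S,\lambda)$ carrying
\begin{itemize}\itemsep0pt
\item a measurable map $g:S\to E$;
\item a uniform variable $\ell$ on $(0,1)$ and an independent Borel-valued variable $\zeta$;
\item $\sigma$-fields $\cG_v\supset\sigma(\zeta,\ell)$, $0<v<1$, that are nonincreasing in $v$.
\end{itemize}
Define transition kernels on $S$ by\footnote{We take versions that are jointly measurable in $(v,s)$. Right limits along rationals provide them for all but countably many $v$.}
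$$K_v(s,\cdot)\ :=\ \begin{cases}\lambda(\,\cdot\mid\cG_v)(s),&v<\ell(s),\\ \lambda(\,\cdot\mid\zeta=\zeta(s),\,\ell=v),&v\ge\ell(s).\end{cases}$$
Given iid uniform $U_1,U_2,\ldots$, draw $s_1$ from $\lambda(\,\cdot\mid\ell=U_1)$ and then $s_j$ from $K_{U_j}(s_{j-1},\cdot)$ for $j\ge2$. The hierarchy \emph{generates} the sequence $X_j:=g(s_j)$.

Let $\Pi_k(u_1,\ldots,u_k)$ be the conditional law of $(X_1,\ldots,X_k)$ given $U_j=u_j$, $j\le k$. Two hierarchies are \emph{equivalent} if their kernels $\Pi_k$ agree a.e. A hierarchy is \emph{self-similar} if, for all $k$ and almost all $u$,
$$\Pi_k(f(u_1),\ldots,f(u_k))\ =\ \Theta\Pi_k(u_1,\ldots,u_k).$$
\end{Def}

Note that $\ell(s_j)=M_j$. At a record of $(U_j)$ everything except $\zeta$ is drawn afresh. At any other step, the information in $\cG_{U_j}$ is kept and the rest is resampled. Self-similarity means that replacing $g$ by $\Theta g$ and relabelling each level $v$ as $f(v)$ gives an equivalent hierarchy.

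\begin{Theorem}\label{hier}
Let the GWP be regular.
\begin{itemize}
\item[\rm(i)] Every self-similar hierarchy generates a solution of \eqref{sfpe}. Two of them generate the same law if and only if they are equivalent.
\item[\rm(ii)] If {\rm(T)} holds, in particular in all cases of Theorem \ref{boundary}, then the law of every solution is generated by a self-similar hierarchy.
\item[\rm(iii)] If {\rm(T)} fails, then so does the conclusion of {\rm(ii)} for $E=\{0,1\}^{\Z}$ and $(\Theta x)(k)=x(k-1)$.
\end{itemize}
\end{Theorem}

The structure is a continuum analogue of hierarchical exchangeability \cite{AP}, but here no tree is given in advance. The thinning creates it, through the ultrametric $\max_{i<l\le j}U_l$.

\begin{Exa}
Assume \eqref{davies} and put $V_j:=Z_\infty^{(*,j)}$. Given $(V_j)$, let $X$ be centered Gaussian with
$$\mathrm{Cov}(X_i,X_j)\ =\ \max_{l\le j}V_l^2-\max_{i<l\le j}V_l^2,\qquad i\le j,$$
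where an empty maximum is $0$. Thus $X_j$ is the integral of a white noise over $[0,\max_{l\le j}V_l^2]$, and in step $j$ the noise on $[0,V_j^2]$ is resampled. The maxima of $(V_l)$ over the steps of $R$ are distributed as $(V_j/\alpha)$. Hence $X\eqdist(\alpha X_{R(j)})_{j\ge1}$, which is the infinite-mean equation of \cite{AKM}. The covariances depend on the non-record values $V_l$, and not only on the running maxima.
\end{Exa}

The last theorem shows that the hypothesis on atoms in case (b) is not redundant, and that Lootgieter's theorem has no unconditional extension to infinite mean.

\begin{Theorem}\label{counter}
Put $b_n:=2^{2^n}$. There is a step law with all $p_n>0$ that satisfies \eqref{davies} with $\alpha=1/2$ and has the following properties.
\begin{itemize}
\item[\rm(i)] With positive probability, both limits
$$W:=\lim_{n\to\infty}\frac{Z_n}{2^nb_n}\in(0,\infty)\qquad\text{and}\qquad\Phi:=\lim_{n\to\infty}\exp(2\pi iZ_n/b_n)$$
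exist. In particular, $Z^*_\infty$ has an atom at $\log2$.
\item[\rm(ii)] On this event, the tail variable $\Phi$ is not a.s.\ equal to a function of $W$.
\item[\rm(iii)] For $\Theta x=x/2$, \eqref{sfpe} has a positive nondecreasing solution that is not distributed as $(G(Z_\infty^{(*,1)}\vee\ldots\vee Z_\infty^{(*,j)}))_{j\ge1}$ for any random function $G$.
\end{itemize}
\end{Theorem}

\begin{Rem}
It is stated in \cite[Section 2]{HHZ} that $Z_\infty^*$ has a density under \eqref{davies} alone, and continuity of its law is used in \cite{AKM}. (In \cite{HK}, absolute continuity is instead treated as an assumption.) By (i), the statement is false in this generality. By (iii), \cite[Theorem 2.13]{AKM} needs an additional hypothesis such as continuity. The tail in our example is not regularly varying.
\end{Rem}

\subsection{Stability of point processes}

Take $E=[0,\infty)\times\mathbb{M}$ for a Borel space $\mathbb{M}$, and let the first coordinates of $X$ be nondecreasing. Then \eqref{sfpe} says that a marked point process is stable under thinning by $R$. This includes point processes in $\R^d$ that are thinned in order of distance from the origin, so Theorems \ref{finite} and \ref{hier} remove the restriction to one dimension in \cite{AKM}.

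If $\mu<\infty$, monotonicity forces the first marginal of $\kappa_s$ to lie to the left of that of $\kappa_t$ for almost all $s<t$. It is therefore a point mass $\delta_{G(t)}$ for almost all $t$, with $G$ nondecreasing. The points are $G(\Sigma_j)$, and their marks are conditionally independent. No $L\log L$ condition is involved, as asked for in \cite[Remark 2.7]{AKM}. In the regular infinite-mean case, by contrast, marks can depend on each other in a nested way at all levels.

\section{Proofs in the finite-mean case}\label{pfin}

\subsection{Auxiliary results on coupling a solution with the GWP}

This subsection is also used for infinite mean. Put $\cF_n:=\sigma(R^{(1)},\ldots,R^{(n)})$. For a solution $X$, let $X^{(n)}$ be a copy of $\Theta^nX$ that is independent of all walks. We write $x\circ Z_n:=(x_{Z_n(j)})_{j\ge1}$.

\begin{Lemma}\label{coupling}
A solution $X$ has a unique coupling with $(R^{(n)})_{n\ge1}$ such that
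$$(X,R^{(1)},\ldots,R^{(n)})\ \eqdist\ (X^{(n)}\circ Z_n,R^{(1)},\ldots,R^{(n)})\quad\text{for all }n.$$
In this \emph{canonical coupling}, for bounded $\cF_\infty$-measurable $\Psi$ and bounded measurable $\phi$,
\begin{equation}\label{limit}
\Erw[\Psi\,\phi(X)]\ =\ \lim_{n\to\infty}\Erw[\Psi\,\phi(X^{(n)}\circ Z_n)].
\end{equation}
\end{Lemma}

\begin{proof}
The prescribed laws are consistent because $X^{(n+1)}\circ R^{(n+1)}\eqdist X^{(n)}$, so Kolmogorov's theorem applies. The expectation on the right of \eqref{limit} equals $\Erw[\Erw(\Psi|\cF_n)\phi(X)]$, which converges to the left side.
\end{proof}

Let $(V_j,\oplus,\theta)$ stand for $(Z_\infty^{(j)},+,v\mapsto v/\mu)$ in the setting of Theorem \ref{finite}, and for $(U_j,\vee,f)$ in the regular case. In both cases the $V_j$ are iid with a positive density on an interval $\Gamma$; for finite mean see Section \ref{pf1}. If $V^{(n)}$ is built in the same way from $R^{(n+1)},R^{(n+2)},\ldots$, then
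\begin{equation}\label{blocks}
V_j\ =\ \theta^n\Big(\bigoplus_{Z_n(j-1)<i\le Z_n(j)}V_i^{(n)}\Big).
\end{equation}
Call a family $\Pi=(\Pi_k)$ of probability kernels from $\Gamma^k$ to $E^k$ \emph{consistent} if, for almost all $v$, deleting the last coordinate turns $\Pi_k(v)$ into $\Pi_{k-1}(v_1,\ldots,v_{k-1})$, and deleting coordinate $j<k$ turns it into $\Pi_{k-1}(v_1,\ldots,v_j\oplus v_{j+1},\ldots,v_k)$. It then defines a law $\Pi(V)$ on $E^\N$. Call $\Pi$ \emph{self-similar} if $\Pi_k(\theta v)=\Theta\Pi_k(v)$ a.e.\ for all $k$.

\begin{Lemma}\label{cons}
Let $\Pi$ be consistent, and let $Y$ have conditional law $\Pi(V)$ given $\cF_\infty$.
\begin{itemize}
\item[\rm(i)] If $\Pi$ is self-similar, then $Y$ is a canonically coupled solution. In particular, the law of $Y$ determines $\Pi$ among the self-similar consistent families.
\item[\rm(ii)] If $(Y,V)\eqdist(X,V)$ for a canonically coupled solution $X$, then $\Pi$ is self-similar.
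\end{itemize}
\end{Lemma}

\begin{proof}
Let $Y^{(n)}$ have conditional law $\Theta^n\Pi(V^{(n)})$ given $\cF_\infty$. It is a copy of $\Theta^nY$ and is independent of $\cF_n$. By \eqref{blocks} and consistency, $Y^{(n)}\circ Z_n$ has conditional law $\Theta^n\Pi(\theta^{-n}V)$. For self-similar $\Pi$ this is $\Pi(V)$, which proves (i).

For (ii), let $X'$ be a copy of $X$ that is canonically coupled with $R^{(2)},R^{(3)},\ldots$, all independently of $R^{(1)}$. Then $\Theta X'\circ R^{(1)}$ satisfies the defining property of the canonical coupling. Since $(\Theta X',V^{(1)})\eqdist(Y^{(1)},V^{(1)})$, we get $(Y,V)\eqdist(Y^{(1)}\circ R^{(1)},V)$. This means that $\Pi(V)=\Theta\Pi(\theta^{-1}V)$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}\label{pf1}

We use the local limit theorem of Dubuc and Seneta \cite{DS}; see also the summary in \cite[Section 1]{FW}. For aperiodic $\xi$ with finite mean, $Z_\infty$ has a continuous, strictly positive density $w$ on $(0,\infty)$, and $c_n\Prob\{Z_n=k_n\}\to w(t)$ whenever $k_n/c_n\to t>0$.

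A random kernel defines the consistent family
$$\Pi_k(v)=\Erw[\kappa_{t_1}\otimes\cdots\otimes\kappa_{t_k}],\qquad t_j=v_1+\ldots+v_j.$$
This family determines the mixed moments of the bounded variables $\kappa(I\times B)$, for bounded intervals $I$ and Borel sets $B$, and hence the law of $\kappa$. So $\Pi$ is self-similar if and only if \eqref{sskappa} holds. By Lemma \ref{cons}, it remains to show that for a canonically coupled solution the conditional law of $X$ given $V$ comes from a random kernel.

As in \cite{SVW}, we obtain the kernel by compactness. Identify $E$ with a Borel subset of $[0,1]$. The measures on $[0,\infty)\times[0,1]$ with Lebesgue first marginal form a compact metrizable space under vague convergence. For $\phi_j\in C[0,1]$ and integrable $\Psi$, the map
$$\kappa\ \mapsto\ \int\Psi(t_1,\ldots,t_k)\prod_{j\le k}\kappa_{t_j}(\phi_j)\,dt$$
is continuous on this space. Indeed, this is clear for products of continuous functions with compact support, and their span is dense in $L^1$. Let $\kappa^n_t$ be the point mass at $X^{(n)}_{\lceil c_nt\rceil}$, and pass to a subsequence along which $\kappa^n$ converges in law to some $\kappa$.

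By the local limit theorem and Scheff\'e's lemma, the probability densities
$$\rho_n(t):=c_n^k\,\Prob\{Z_n(j)=\lceil c_nt_j\rceil,\ j\le k\}$$
converge in $L^1$ to the density $\rho(t)=\prod_jw(t_j-t_{j-1})$ of $(\Sigma_1,\ldots,\Sigma_k)$, where $t_0=0$. For bounded continuous $\psi$, \eqref{limit} and $Z_n(j)/c_n\to\Sigma_j$ now give
\begin{align*}
\Erw\Big[\psi(\Sigma_1,\ldots,\Sigma_k)\prod_j\phi_j(X_j)\Big]
&=\lim_n\Erw\int\psi(t)\rho_n(t)\prod_j\kappa^n_{t_j}(\phi_j)\,dt\\
&=\Erw\int\psi(t)\rho(t)\prod_j\kappa_{t_j}(\phi_j)\,dt.
\end{align*}
This is the required representation. Since $X_1\in E$ and $w>0$, a.s.\ $\kappa_t(E)=1$ for almost all $t$.\qed

\section{Proofs in the infinite-mean case}\label{pinf}

\subsection{Auxiliary results about infinite-mean Galton--Watson processes}

Note that $1-e^{-h_{n-1}(s)}=\Erw(1-e^{-h_n(s)\xi})$. Thus $h_n(s)\downarrow0$ and $h_n(s)/h_{n-1}(s)\to0$; in particular $\sum_nh_n(s)<\infty$. The letters $c,C$ denote positive constants that may change from line to line. The first lemma is a regularity criterion of the kind found in \cite{SB}.

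\begin{Lemma}\label{reg}
The GWP is regular if $\Erw(\xi\wedge x)=O(x\bar p(x))$, or if $\bar p(x)\asymp1/x$.
\end{Lemma}

\begin{proof}
Fix $s$, write $h_n=h_n(s)$, and suppose that $\lim h_nZ_n\in(0,r)$ with positive probability for some $r\ge1$. On this event, eventually no member of generation $n-1$ has more than $r/h_n$ children. The conditional Borel--Cantelli lemma gives
\begin{equation}\label{sumreg}
\sum_n\bar p(r/h_n)/h_{n-1}<\infty.
\end{equation}
On the other hand, $h_{n-1}\le Ch_n\Erw(\xi\wedge h_n^{-1})$. Under the first hypothesis this is at most $C\bar p(r/h_n)$, which contradicts \eqref{sumreg}. Under the second, $h_{n-1}/h_n\le C\log(1/h_n)$ for large $n$, whence $\log(1/h_n)=O(n\log n)$. The terms in \eqref{sumreg} are then at least $c/(n\log n)$, again a contradiction.
\end{proof}

\begin{Lemma}\label{jump}
Let the GWP be regular, and let $D_n$ be the largest number of children of a member of generation $n-1$. For each $v\in(0,1)$, a.s.\ on $\{U>v\}$ we have $h_n(v)D_n>1$ infinitely often.
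\end{Lemma}

\begin{proof}
Write $h_n=h_n(v)$ and $B_m:=\{h_nD_n\le1\text{ for all }n>m\}$. Suppose that $B_{m_0}\cap\{U>v\}$ has positive probability. On this event $h_nZ_n\to\infty$, so the conditional Borel--Cantelli lemma shows that $\eps_n:=h_{n-1}+\bar p(1/h_n)/h_{n-1}$ is summable. For large $n$ put
$$\mu_n:=\Erw[\xi;h_n\xi\le1],\qquad\delta_n:=h_n\Erw[\xi^2;h_n\xi\le1]/\mu_n\in[0,1].$$
Since $1-e^{-y}\le y-y^2/3$ on $[0,1]$,
$$h_{n-1}(1-h_{n-1})\ \le\ 1-e^{-h_{n-1}}\ \le\ h_n\mu_n(1-\delta_n/3)+\bar p(1/h_n).$$
Hence $h_n\mu_n/h_{n-1}\ge(1-\eps_n)(1+\delta_n/3)$.

By L\'evy's zero-one law, we can choose $m$ and a possible value $j$ of $Z_m$ such that
$$\prod_{n>m}(1-\eps_n)\ge\tfrac12,\qquad jh_m\ge24,\qquad\Prob\{B_m\mid Z_m=j\}>\tfrac12.$$
Start from $Z_m=j$, and let $\widehat Z$ arise by replacing each offspring number larger than $1/h_n$ in generation $n-1$ by $0$. Its mean is $C_n=j\mu_{m+1}\cdots\mu_n$. The martingale $\widehat Z_n/C_n$ has variance at most
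$$\sum_{n>m}\frac{\delta_n}{h_nC_n}\ \le\ \frac2{jh_m}\sum_{n>m}\frac{\delta_n}{\prod_{m<k\le n}(1+\delta_k/3)}\ \le\ \frac6{jh_m}\ \le\ \frac14,$$
because the last sum telescopes. So its limit is positive with probability at least $3/4$. As $\widehat Z=Z$ on $B_m$, the ratio $Z_n/C_n$ has a limit in $(0,\infty)$ with positive probability. The same then holds for the ratio of two independent copies of $Z$. This contradicts \eqref{level}, since their levels differ a.s.
\end{proof}

We shall deduce (T) from the fact that a population of lower level is absorbed without trace. Let $Z$ and $Z'$ be independent GWP's with levels $U$ and $U'$, where $Z$ has one ancestor and $Z'$ any finite number. Consider the property
\begin{equation}\label{absorb}
\1_A(Z+Z')=\1_A(Z)\quad\text{a.s.\ on }\{U'<U\},\text{ for every tail set }A.
\end{equation}
From now on, \emph{interval} means an open subinterval of $(0,1)$ with rational endpoints, and $J<I$ means $\sup J\le\inf I$. Let $q_{n,I}$ be the law of $Z_n$ given $U\in I$.

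\begin{Lemma}\label{abs}
Let the GWP be regular. Then \eqref{absorb} implies {\rm(T)}, and {\rm(T)} implies that for $J<I$, in total variation,
\begin{equation}\label{tv}
\|q_{n,I}*q_{n,J}-q_{n,I}\|\ \to\ 0.
\end{equation}
\end{Lemma}

\begin{proof}
Assume \eqref{absorb}, and fix a tail set $A$ and $m\ge0$. Given $\cF_m$, the process $(Z_{m+n}(j))_{n\ge0}$ is a sum of independent GWP's with one ancestor each. By \eqref{absorb} for the time shift of $A$, the value $\1_A(Z(j))$ is determined by the summand with the highest level $u$. Given $\cF_m$ and $u$, this summand is a GWP conditioned to have level $u$, whatever the number of summands. Since $M_j=f_m(u)$,
$$\Prob\{Z(j)\in A\mid\cF_m,M_j\}=\eta_m(M_j)$$
for a function $\eta_m$ that does not depend on $j$. Letting $m\to\infty$ shows that $\1_A(Z(j))$ is a.s.\ a function of $M_j$. It therefore equals $\eta_0(M_j)$, which is (T).

Now assume (T), and let $Z'$ have one ancestor. Let $Q$ and $Q'$ be the laws of the paths $Z$ and $Z+Z'$ given $U\in I$, $U'\in J$. The level is uniform on $I$ under both, so by (T) they agree on tail sets. Apply reversed martingale convergence to their densities with respect to $(Q+Q')/2$. It shows that their distance on $\sigma(z_n,z_{n+1},\ldots)$ tends to $0$, which gives \eqref{tv}.
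\end{proof}

\subsection{Proof of Theorems \ref{boundary}, \ref{hier} and \ref{counter}}

\begin{proof}[Proof of Theorem \ref{boundary}]
Under (a), and also for slowly varying $\bar p$, we have $\Erw(\xi\wedge x)=\int_0^x\bar p(y)\,dy=O(x\bar p(x))$. So Lemma \ref{reg} gives regularity in case (a), as well as the last assertion of the theorem. In case (b), on the event $\{0<\lim h_n(s)Z_n<\infty\}$ the variable $Z_\infty^*$ equals the constant $\lim\alpha^n\log(1/h_n(s))$, so this event is null.

By Lemma \ref{abs}, it remains to check \eqref{absorb}. Fix a tail set $A$. Let $H_n(j)$ be its probability for a GWP started with $j$ individuals at time $n$. Then $H_n(Z_n)\to\1_A(Z)$ and $H_n(Z_n+Z_n')\to\1_A(Z+Z')$ a.s. Moreover,
$$|H_n(j+j')-H_n(j)|\ \le\ d(j,j'),$$
where $d(j,j')$ is the total variation norm of the difference between the laws of $R(j+j')$ and $R(j)$.

On $\{U'<U\}$ we have $Z_n'/Z_n\to0$ by \eqref{level}. In case (a), Lemma \ref{smooth}(i) gives $d(Z_n,Z_n')\to0$, and \eqref{absorb} follows. In case (b), the Davies limits of $Z$ and $Z'$ differ a.s. Hence, on $\{U'<U\}$, eventually $Z'_n\le Z_n^\rho$ for a random $\rho<1$, and Lemma \ref{smooth}(ii) applies.

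In case (c), let $(p_k)$ be nonincreasing for $k\ge k_0$. We use Khinchin's decomposition: given $\xi\ge k_0$, the law of $\xi$ is a mixture of uniform laws on sets $\{k_0,\ldots,k_0+N-1\}$. Attach such a variable $N$ to each individual of $Z$, with $N=0$ if it has fewer than $k_0$ children. Let $N_n$ be the largest value in generation $n-1$, so that $N_n>D_n-k_0$. Let $\cH_n$ be generated by $Z_0,\ldots,Z_{n-1}$, by $Z'_0,\ldots,Z'_n$, and by the variables $N$ of generations up to $n-1$.

If $N_n\ge1$, then given $\cH_n$ the variable $Z_n$ has an independent summand that is uniform on $N_n$ consecutive integers. Therefore
$$\big|\Erw[\1_A(Z+Z')-\1_A(Z)\mid\cH_n]\big|=\big|\Erw[H_n(Z_n+Z_n')-H_n(Z_n)\mid\cH_n]\big|\le Z'_n/N_n.$$
The left side converges a.s.\ to $|\1_A(Z+Z')-\1_A(Z)|$. On $\{U'<v<U\}$, the right side has lower limit $0$ by \eqref{level} and Lemma \ref{jump}. Taking all rational $v$ proves \eqref{absorb}.
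\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}(i)]
For a hierarchy and a bounded function $F$ on $S$, write $P_vF:=\lambda(F|\cG_v)$ and $\widetilde F(\zeta,\ell):=\lambda(F|\zeta,\ell)$. Then
\begin{equation}\label{Kv}
K_vF\ =\ \1_{\{v<\ell\}}P_vF+\1_{\{v\ge\ell\}}\widetilde F(\zeta,v).
\end{equation}
By induction, $s_j$ has law $j\ell^{j-1}\,d\lambda$, so the choice of versions is immaterial. We have $P_vP_w=P_{v\vee w}$ and $\widetilde{P_wF}=\widetilde F$. Consequently, for almost all $(v,w)$, a.s.
$$\widetilde{K_wF}(\zeta,v)=\widetilde F(\zeta,v\vee w)\qquad\text{and}\qquad K_vK_wF=K_{v\vee w}F.$$
These identities show that $\Pi$ is consistent: the first covers the deletion of the first coordinate, and the second that of an inner coordinate. Now apply Lemma \ref{cons}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}(ii)]
Let $X$ be a canonically coupled solution, and identify $E$ with a Borel subset of $[0,1]$. We construct the hierarchy as the joint limit of all iterated averages of $X^{(n)}$, a device modelled on the conditional processes of Hoover and Keisler \cite{HKe}. The main point is that averaging over families becomes conditional expectation in the limit.

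\smallskip\noindent\emph{Step 1: averaging operators.}
Consider uniformly bounded sequences $F=(F_n)$ of measurable functions $F_n(x,a)$ of $x\in[0,1]^\N$ and $a\in\N_0$. Write $F\approx G$ if $\sup|F_n-G_n|\to0$. For an interval $I$ put
$$(K_IF)_n(x,a):=\sum_zq_{n,I}(z)F_n(x,a+z),\qquad(K^0_IF)_n(x,a):=(K_IF)_n(x,0).$$
Let $g_n(x,a):=x_a$ and $\ell_n(x,a):=f_n(e^{-1/a})$, both equal to $0$ at $a=0$. Let $\cA$ be the smallest algebra over $\mathbb{Q}$ that contains $1,g,\ell$ and is closed under all $K_I$ and $K^0_I$. It is countable.

Let $J<I$. By \eqref{tv},
\begin{equation}\label{e1}
K_JK_IF=K_IK_JF\approx K_IF.
\end{equation}
So Lemma \ref{CD} shows that $H=K_IF$ satisfies
\begin{equation}\label{e2}
\sup_{x,a}\sum_zq_{n,J}(z)\big(H_n(x,a+z)-H_n(x,a)\big)^2\ \to\ 0.
\end{equation}
Let $\cA_w$ be the algebra generated by all $K^0_IF$ and by those $K_IF$ with $\inf I\ge w$, where $F\in\cA$. Property \eqref{e2} is preserved by sums and products. Hence
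\begin{equation}\label{e3}
K_J(HF)\approx H\,K_JF\qquad\text{for }H\in\cA_w,\ F\in\cA,\ \sup J\le w.
\end{equation}

\smallskip\noindent\emph{Step 2: the limit space.}
The vectors $(F_n(X^{(n)},Z_n))_{F\in\cA}$ take values in a countable product $S$ of compact intervals. Pass to a subsequence along which their laws converge to some $\lambda$. Denote the coordinate with index $F$ again by $F$. Algebraic identities, inequalities and the relations $\approx$ become $\lambda$-a.s.\ relations. By the Stone--Weierstrass theorem, $\cA$ is dense in $L^2(\lambda)$.

Since $f_n(e^{-1/Z_n})\to U$, the coordinate $\ell$ is uniform, and
\begin{equation}\label{e4}
\lambda(F;\ell\in I)=\lim_n\Erw[F_n(X^{(n)},Z_n);U\in I]=|I|\,\lambda(K^0_IF).
\end{equation}
Let $\zeta$ be the vector of all coordinates $K^0_IF$, and put $\cG_v:=\sigma(\ell,\cA_v)$. If $H$ is a polynomial in $\zeta$, then $K^0_I(HF)=HK^0_IF$. So \eqref{e4} gives $\lambda(HF;\ell\in I)=|I|\lambda(HK^0_IF)$. For $F=1$, this says that $\zeta$ and $\ell$ are independent. For general $F$, it says that
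\begin{equation}\label{e5}
K^0_IF=\frac1{|I|}\int_I\widetilde F(\zeta,v)\,dv.
\end{equation}
We have constructed a hierarchy over $[0,1]$. Let $P_v$ and $K_v$ be its operators, as in \eqref{Kv}.

\smallskip\noindent\emph{Step 3: identification of $K_I$.}
We claim that, for every $F\in\cA$ and every interval $I$,
\begin{equation}\label{e6}
K_IF=\frac1{|I|}\int_IK_vF\,dv\qquad\lambda\text{-a.s.}
\end{equation}
First, use \eqref{e4} and \eqref{e2} with $a=0$ and $J=(0,\inf I)$. They give $K_IF=K_I^0F$ on $\{\ell<\inf I\}$. By \eqref{e5}, the claim holds on this set.

Next let $I=(v',w)$ with $w<1$, and let $\lambda_w$ be the restriction of $\lambda$ to $\{\ell>w\}$. For $I'>I$ and $H\in\cA_w$, \eqref{e1}, \eqref{e3} and \eqref{e4} yield
$$\lambda(H\,K_IF;\ell\in I')=\lambda(K_I(HF);\ell\in I')=\lambda(HF;\ell\in I').$$
Hence $P_wK_IF=P_wF$ on $\{\ell>w\}$. Taking $H=1$ and using $(K_IF)^2\le K_I(F^2)$, we also see that $K_I$ extends to a contraction of $L^2(\lambda_w)$. The same holds for $K_J$, where $J=(v,v')$ and $0<v<v'$.

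By \eqref{e1}, $K_IK_J=K_I$ on $L^2(\lambda_w)$, so $K_J^*$ fixes the range of $K_I^*$. A Hilbert space contraction and its adjoint have the same fixed vectors. Thus the range of $K_I^*$ lies in the range of $K_J$, which consists of $\cG_v$-measurable functions. It follows that $K_I=K_IP_v$. With norms in $L^2(\lambda_w)$, we obtain
$$\|K_IF-P_wF\|^2=\|K_IF\|^2-\|P_wF\|^2\le\|P_vF\|^2-\|P_wF\|^2=\|P_vF-P_wF\|^2.$$
The right side is at most $e(v)-e(w)$, where $e(v):=\lambda((P_vF)^2)$ is bounded and nonincreasing. The same bound holds for $\|P_tF-P_wF\|^2$ when $t\in I$.

Now split an arbitrary interval $I$ into $N$ equal intervals $I_k=(w_{k-1},w_k)$. Let $\Delta_k$ be the difference between the two sides of \eqref{e6} for $I_k$. The difference for $I$ is then $N^{-1}\sum_k\Delta_k$. The $\Delta_k$ are uniformly bounded. Each vanishes on $\{\ell<w_{k-1}\}$, and $\lambda(\ell\in I_k)\le1/N$. By the preceding bounds, for $k\ge3$,
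$$\lambda(\Delta_k^2)\ \le\ C/N+4\big(e(w_{k-2})-e(w_k)\big).$$
So $\sum_k\lambda(\Delta_k^2)$ is bounded in $N$, and $N^{-1}\sum_k\Delta_k$ has $L^2$-norm $O(N^{-1/2})$. This proves \eqref{e6}.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\phi_1,\ldots,\phi_k$ be rational polynomials and $I_1,\ldots,I_k$ intervals, and put
$$G:=\phi_1(g)\,K_{I_2}\big(\phi_2(g)\,K_{I_3}(\cdots\phi_k(g))\big)\in\cA.$$
By \eqref{limit}, the independence of the families and \eqref{e4},
$$\Erw\prod_{j\le k}\1_{I_j}(U_j)\phi_j(X_j)=\lambda(K^0_{I_1}G)\prod_{j\le k}|I_j|=\lambda(G;\ell\in I_1)\prod_{2\le j\le k}|I_j|.$$
By \eqref{e6}, the right side is the same expectation for the sequence generated by the hierarchy. So the hierarchy reproduces the joint law of $X$ and $(U_j)$. In particular $g\eqdist X_1$, so $g\in E$ a.s. Self-similarity follows from Lemma \ref{cons}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}(iii)]
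Let $A$ be a tail set, and define $X_j\in\{0,1\}^\Z$ by
$$X_j(k):=\1_A\big((Z_{n+k}(j))_{n\ge0}\big),\qquad k\in\Z,$$
with arbitrary values at negative times. If $X'$ is defined likewise from $R^{(2)},R^{(3)},\ldots$, then $X=\Theta X'\circ R^{(1)}$. So $X$ is a solution, and iteration shows that it is canonically coupled.

Suppose its law is generated by a self-similar hierarchy. By Lemma \ref{cons}(i) and consistency, $X_j$ has conditional law $\Pi_1(M_j)$ given $\cF_\infty$. But $X_j$ is $\cF_\infty$-measurable. Hence $\1_A(Z(j))=\eta(M_j)$ a.s., where $\eta(u):=\Pi_1(u)\{x:x(0)=1\}$. If this is so for every $A$, then (T) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Note that $b_{n+1}=b_n^2$. For each $n\ge5$, place
$$\text{mass }1/b_n\text{ at }b_{n+1}\qquad\text{and}\qquad\text{mass }16^n/b_n\text{ at }b_{n+1}/16^n.$$
Both points are integers in $(b_n,b_{n+1}]$, and these masses sum to less than $1$. Spread the remaining mass over all $k\in\N$ proportionally to $k^{-3/2}\log^{-4}(k+1)$. As $16^n=(\log_2b_n)^4$, we have for large $x$
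$$c\,x^{-1/2}\log^{-4}x\ \le\ \Prob\{\xi\ge x\}\ \le\ C\,x^{-1/2}\log^4x.$$
So \eqref{davies} holds with $\alpha=1/2$ and $\gamma(x)=5\log\log x/\log x$. Direct summation gives
\begin{align*}
\Prob\{\xi>b_{n+1}\}&=O(16^{-n}/b_n),&\Prob\{\xi=b_{n+1}\}&=b_n^{-1}+O(b_n^{-3}),\\
\Erw[\xi;\xi<b_{n+1}]&=b_n(1+O(16^{-n})),&\Erw[\xi^2;\xi<b_{n+1}]&=O(16^{-n}b_n^3).
\end{align*}

(i) Put $y_n:=Z_n/b_n$. Let $N_n$ count the members of generation $n$ with exactly $b_{n+1}$ children, and define $\eps_n$ by
$$y_{n+1}=y_n+N_n+\eps_n.$$
Call step $n$ \emph{good} if $|\eps_n|\le2^{-n}$ and $|N_n-y_n|\le2^{3n/4}$. Condition on the past, and suppose that $2^{-n}y_n\in[\frac12,2]$. An offspring number above $b_{n+1}$ occurs with probability $O(8^{-n})$. The sum of the offspring numbers below $b_{n+1}$, divided by $b_{n+1}$, has mean $y_n+O(8^{-n})$ and variance $O(8^{-n})$. The variable $N_n$ is binomial with mean $y_n+o(1)$. By Chebyshev's inequality, the step is good with probability $1-O(2^{-n/2})$.

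A good step changes $2^{-n}y_n$ by at most $2^{-n/4}$, and it changes $y_n$ modulo $1$ by at most $2^{-n}$. Start at a large time $m$ with $y_m\in\{2^m,2^m+\frac12\}$; both states have positive probability. Then, with probability $1-O(2^{-m/2})$, all later steps are good and $2^{-n}y_n$ stays in $[\frac12,2]$. On this event $W$ and $\Phi$ exist.

(ii) Run two processes from $y_m=2^m$ and $y_m'=2^m+\frac12$. As long as all steps have been good for both and $N_k=N_k'$, we have
\begin{equation}\label{half}
|y_n'-y_n-\tfrac12|\le2^{2-m}.
\end{equation}
By Poisson approximation, the conditional laws of $N_n$ and $N_n'$ are then at total variation distance $O(2^{-n/2})$. Here we use that Poisson laws with means $a,a'$ are at distance $O(|\sqrt a-\sqrt{a'}|)$. Couple $N_n$ and $N_n'$ maximally, and complete each step according to its conditional law.

For large $m$, with positive probability all steps are good and $N_n=N_n'$ for all $n\ge m$. Then \eqref{half} gives $W=W'$ and $\Phi\ne\Phi'$. Both processes are distributed as $Z$ conditioned on an event of positive probability. So $\Phi$ is not a function of $W$.

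(iii) Put $\chi(t):=t/(1+t)$, with $\chi(\infty):=1$, and define
$$X_j:=\lim_n2^{-n}\log Z_n(j)+\sum_{k\in\Z}2^k\chi\Big(\liminf_n\frac{Z_n(j)}{2^{n+k}b_{n+k}}\Big).$$
The terms with large positive $k$ vanish, so $X_j$ is finite. It is also positive and nondecreasing in $j$. If $X'$ is defined likewise from $R^{(2)},R^{(3)},\ldots$, then $X'_{R^{(1)}(j)}=2X_j$. So $X$ solves \eqref{sfpe}.

We have $X_1<X_2$ on $\{Z_\infty^{(*,1)}<Z_\infty^{(*,2)}\}$. The same holds on the disjoint event, of positive probability, that the first two families both satisfy (i). For a sequence of the form in (iii), however, $\Prob\{X_1<X_2\}\le\Prob\{Z_\infty^{(*,1)}<Z_\infty^{(*,2)}\}$.
\end{proof}

\section{Appendix}

\begin{Lemma}\label{smooth}
Let $\xi$ be aperiodic, and let $d(j,j')$ be the total variation norm of the difference between the laws of $R(j+j')$ and $R(j)$.
\begin{itemize}
\item[\rm(i)] Under condition {\rm(a)} of Theorem \ref{boundary}, $d(j,j')\to0$ as $j'/j\to0$.
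\item[\rm(ii)] If $\bar p(x)=x^{-\alpha+o(1)}$ with $0<\alpha<1$, then $\sup_{j'\le j^\rho}d(j,j')\to0$ as $j\to\infty$, for each $\rho<1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $\xi$, and let $L\ge L'\ge1$. Compare the law of $R(j)$ with its shift by an integer at most $L'$, using the Cauchy--Schwarz inequality and Parseval's identity. Conditioning on the last $j'$ steps then gives
\begin{equation}\label{pars}
d(j,j')\le2\Prob\{R(j')>L'\}+2\Prob\{R(j)>L\}+L'\Big(L\int_0^\pi t^2|\varphi(t)|^{2j}dt\Big)^{1/2}.
\end{equation}
Also $\Prob\{R(j)>L\}\le j\,\Erw(\xi\wedge L)/L$. If $p_{k_0}>0$, then
\begin{equation}\label{cf}
1-|\varphi(t)|^2\ \ge\ p_{k_0}\Erw\big(1-\cos t(\xi-k_0)\big)\ \ge\ c\,t^2\,\Erw[\xi^2;2k_0\le\xi\le1/t].
\end{equation}
By aperiodicity, $|\varphi|<1$ on $(0,\pi]$.

(i) There is $\eps>0$ with $\bar p(\eps x)\ge2\bar p(x)$ for large $x$. So \eqref{cf} gives $1-|\varphi(t)|^2\ge c\,\bar p(1/t)$ on $(0,\pi]$. Choose $a_j$ with $j\bar p(a_j)\asymp1$. Then $|\varphi(t)|^{2j}\le\exp(-c(ta_j)^\beta)$ for $1/a_j\le t\le\pi$, and the integral in \eqref{pars} is $O(a_j^{-3})$. Take $L=ra_j$ and $L'=a_j/r$, and recall that $\Erw(\xi\wedge x)=O(x\bar p(x))$. For fixed $r\ge1$ and large $j$, we obtain
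$$d(j,j')\le C\big(r^{\beta'}j'/j+r^{-\beta}+r^{-1/2}\big).$$
Let $j'/j\to0$ and then $r\to\infty$.

(ii) For small $\delta>0$ and large $x$, we have $\Prob\{x^{1-\delta}<\xi\le x\}\ge x^{-\alpha}$. So \eqref{cf} gives $1-|\varphi(t)|^2\ge c_\delta t^{\alpha+2\delta}$, and the integral in \eqref{pars} is at most $j^{-3/\alpha+o(1)}$. We may assume $\rho>0$. Take $L=j^{1/\alpha+\delta}$ and $L'=j^{\rho/\alpha+\delta}$. Since $\Erw(\xi\wedge x)=x^{1-\alpha+o(1)}$, both probabilities in \eqref{pars} tend to $0$. The last term is at most $j^{(\rho-1)/\alpha+3\delta/2+o(1)}$, which tends to $0$ for small $\delta$.
\end{proof}

The second lemma is a quantitative form of a classical proof of the Choquet--Deny theorem \cite{CDe}.

\begin{Lemma}\label{CD}
Let $q$ be a probability law on $\N_0$, and put $QG(a):=\sum_zq(z)G(a+z)$. If $|G|\le1$ and $|QG-G|\le\eps$ on $\N_0$, then for all $a\in\N_0$ and $N\in\N$,
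$$\Delta(a):=\sum_zq(z)\big(G(a+z)-G(a)\big)^2\ \le\ N^{-1}+4N\eps.$$
\end{Lemma}

\begin{proof}
By Jensen's inequality,
$$Q\Delta(a)\ \ge\ \sum_zq(z)\big(QG(a+z)-QG(a)\big)^2\ \ge\ \Delta(a)-8\eps.$$
Hence $Q^k\Delta\ge\Delta-8k\eps$. Expanding the square gives $\Delta\le Q(G^2)-G^2+2\eps$, so $\sum_{k<N}Q^k\Delta\le1+2N\eps$. Together, these bounds yield $N\Delta\le1+4N^2\eps$.
\end{proof}

\end{document}
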